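# Existence and stability of two-photon paired solitons in a relaxing medium

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine which static solitons the two-photon Maxwell-Bloch system of paired super-radiance admits when both relaxation times are finite. An exact flux law shows that the soliton chains and bound-state condensates proposed by Yoshimura and Sasao do not solve their second order profile equation. We prove that every bounded solution with non-vanishing polarization is instead a single kink, exponentially localized in the medium and fed by flux from both sides. Such solitons are proved to exist for every amplitude and all relaxation times. Their transmitted flux decreases exponentially with the target length. For the time dependent first order master equation, with the full Bloch dynamics retained, we prove non-linear exponential stability of the kink in an explicit parameter range. This range includes, for large $T_1/T_2$, solitons whose core is arbitrarily close to the one-to-one mixture of excited and ground states.

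**Key words** Paired super-radiance, Dissipative soliton, Maxwell-Bloch equation, Non-linear stability, Neutrino mass spectroscopy

## I Introduction

Light and medium polarization can form structures of fixed shape, the classic example being self-induced transparency [1]. When the atomic transition is E1 forbidden, the medium couples instead to pairs of counter-propagating photons. The resulting cooperative process is called paired super-radiance (PSR) [2]. Its static states have been proposed as targets for radiative emission of neutrino pair (RENP), which needs a long-lived polarization and little two-photon output [3].

Yoshimura, Sasao and Tanaka [2] obtained analytic steady states of the first order envelope equations, and argued for their stability from a topological quantum number. Yoshimura and Sasao [4] then introduced a second order profile equation. From numerical solutions and a potential well model they concluded that stable soliton chains and self-bound condensates exist in spite of relaxation. Recently Bai et al. [5] showed that a uniform frozen coherence is unstable once its gain-length product exceeds $\pi/2$. We know of no proof of existence for the second order equation, and no proof of dynamical stability for any PSR soliton.

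The present work supplies both, and corrects the conclusion of [4]. Self-bound condensates and periodic chains do not exist. What exists is a single soliton sustained by incident light, and it has the properties sought in [4]: a localized polarization, an exponentially small transmitted flux and, in a range given below, stability.

That inward flux can sustain a stationary wave against non-linear absorption is known from the conical waves of Porras et al. [6]. Our stability proof borrows the integrated variable and weighted energy estimate used for shock profiles [7, 8]. The additional difficulty here is the medium response, which is complex and depends on both frequency and position.

Section II derives the flux law. Section III classifies and constructs solutions of the second order equation. Section IV proves stability, using an algebraic inequality verified in Appendix. We set $\hbar=c=1$.

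## II Profile equation and its flux law

We use the dimensionless variables of [4]. The fields are $e_R,e_L$, with $R=|e_R|^2$, $L=|e_L|^2$ and $S=R+L$. The Bloch vector, with $r_T=r_1+ir_2$, obeys

$$
\begin{aligned}
\partial_\tau r_T&=-2i\gamma_-S\,r_T+4i(e_Re_L)^*r_3-\frac{r_T}{\tau_2},\\
\partial_\tau r_3&=-4\,\Im(e_Re_Lr_T)-\frac{1+r_3}{\tau_1}.
\end{aligned}\tag{1}
$$

Here $0<\tau_1,\tau_2<\infty$ are the relaxation times, and $\gamma_\pm=(\alpha_{ee}\pm\alpha_{gg})/2\alpha_{ge}$ are ratios of polarizabilities. The static field equation is

$$
-e_R''={\cal P}_R\equiv\tfrac12\left[(\gamma_++\gamma_-r_3)e_R+r_T^*e_L^*\right],\tag{2}
$$

together with $R\leftrightarrow L$. A prime denotes $d/d\xi$.

The static solution of (1) is

$$
r_T=-\frac{4i\tau_2(1-2i\gamma_-\tau_2S)(e_Re_L)^*}{D},\qquad
1+r_3=\frac{16\tau_1\tau_2RL}{D},\tag{3}
$$

where $D=1+4\gamma_-^2\tau_2^2S^2+16\tau_1\tau_2RL$. With $k^2=(\gamma_+-\gamma_-)/2$, eq.(2) becomes

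$$
e_a''+V_ae_a=0,\qquad
V_R=k^2+\frac{\gamma_-}{2}(1+r_3)+\frac{2\tau_2(i-2\gamma_-\tau_2S)L}{D},\tag{4}
$$

for $a=R,L$, with $V_L$ given by $R\leftrightarrow L$. This is the four-component profile equation of [4] in complex form.

Define the fluxes $J_a=\Im(e_a^*e_a')$. Since $J_a'=-|e_a|^2\,\Im V_a$,

$$
J_R'=J_L'=-\frac{2\tau_2RL}{D}=-\frac{1+r_3}{8\tau_1}.\tag{5}
$$

This is the second order counterpart of the conservation law in [2]. Across an interval $I$, both fluxes drop by

$$
\Gamma(I)=\frac1{8\tau_1}\int_I(1+r_3)\,d\xi .
$$

A non-zero solution of a linear second order equation has isolated zeros. Hence $\Gamma(I)>0$ unless one field vanishes identically, and we obtain the following.

**Result 1.** *Let a solution on $[-\ell,\ell]$ receive no net flux, meaning that $J_R+J_L$ at $-\ell$ does not exceed its value at $\ell$. Then one field vanishes identically and the medium is in its ground state.*

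This covers fields that vanish at the ends, fields matched to evanescent tails, and outgoing waves. The bound states proposed in [4] are therefore excluded.

The origin of the discrepancy can be located. The equations solved numerically in [4] follow from the real part of (4) on inserting $J_R=l-hR$ and $J_L=l+hL$, with constant $h,l$. The imaginary part, eq.(5), is not imposed. Those solutions start from $R'=0$ and $RL>0$, where the insertion gives $J_R'=0$, whereas (5) requires $J_R'<0$.

Our results on (4) do not depend on a spatial envelope approximation. If $e_R,e_L$ are the full amplitudes of two distinguishable modes of frequency $\omega$, the Maxwell equation gives (4) with $\gamma_+\to\gamma_++2\omega^2t_0^2$, where $t_0$ is the time unit. The $J_a$ are then proportional to the Poynting fluxes.

## III Classification and existence of soliton profiles

In this section we assume $\gamma_-\neq0$ and $\gamma_+>\gamma_-$, and take $k>0$. Para-H$_2$ has $\gamma_+\simeq15$ and $\gamma_-\simeq0.64$ [4]. Put

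$$
{\cal E}_a=|e_a'|^2+k^2|e_a|^2\ \ge\ 2k|J_a|,\qquad
{\cal E}={\cal E}_R+{\cal E}_L,\qquad
G=\frac{{\cal E}_R{\cal E}_L}{(1+{\cal E})^2}.
$$

We first derive three estimates. Positive constants $c,C$ depend only on $\gamma_\pm,\tau_1,\tau_2$.

**Lower bound on absorption**

The last term of $V_R$ has modulus at most $2\tau_2L/\sqrt D\le1/|\gamma_-|$. Thus $|V_a|\le K$, with $K$ independent of the solution. From

$$
{\cal E}_a'=2\Re\left[(k^2-V_a)\,e_a\,(e_a')^*\right]\tag{6}
$$

we get $|{\cal E}_a'|\le C{\cal E}_a$. So ${\cal E}_a$ and $G$ change by at most a fixed factor over a unit interval.

Consider all functions on $[0,1]$ with $|u''|\le K|u|$ and $|u'(0)|^2+k^2|u(0)|^2=1$. Their closure in $C^1$ is compact. Every member of the closure has $|u'|^2+k^2|u|^2>0$ everywhere, and hence has isolated zeros. Therefore $\int_0^1|u_1u_2|^2$ has a positive minimum over pairs of such functions. By scaling,

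$$
\int_\xi^{\xi+1}RL\ \ge\ c\,{\cal E}_R(\xi){\cal E}_L(\xi).
$$

Since $D\le C(1+{\cal E})^2$, it follows that

$$
\Gamma([\xi,\xi+1])\ge c\,G(\xi),\qquad
\int_IG\,d\xi\le C\,\Gamma(I)\quad(|I|\ge1).\tag{7}
$$

**Upper bound on variation**

Equations (4) and (6) give

$$
\frac{|{\cal E}_R'|}{1+{\cal E}}
\le C(1+r_3)+4\tau_2\frac{|e_Re_L|}{\sqrt D}\,\frac{|e_R'e_L|}{1+{\cal E}}
\le C\left(\frac{RL}{D}+G\right).
$$

The same holds for ${\cal E}_L$. By (7),

$$
\int_I\frac{|{\cal E}_R'|+|{\cal E}_L'|}{1+{\cal E}}\,d\xi\le C\,\Gamma(I)\quad(|I|\ge1).\tag{8}
$$

**Exponential decay**

Suppose that for $\xi\ge0$ we have $J_R\ge0$, an upper bound on ${\cal E}$, and a positive lower bound on ${\cal E}_L$. Then (7) gives

$$
J_R(\xi)-J_R(\xi+1)\ \ge\ c_1{\cal E}_R(\xi)\ \ge\ 2kc_1J_R(\xi),\tag{9}
$$

where $c_1>0$ depends also on these two bounds. Hence $J_R$ decays exponentially, and so does ${\cal E}_R\le J_R/c_1$.

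**Infinitely long target**

**Result 2.** *Let $e_R,e_L$ solve (4) on the whole line, neither being identically zero. They are bounded if and only if $\Gamma\equiv\Gamma(\mathbb R)$ is finite. In that case, after exchanging the labels $R,L$ if necessary,*

$$
e_R=O(e^{-\epsilon\xi}),\qquad
e_L=A_{\rm in}e^{-ik\xi}+A_{\rm out}e^{ik\xi}+O(e^{-\epsilon\xi})\qquad(\xi\to+\infty),
$$

*with $\epsilon>0$ and $k(|A_{\rm in}|^2-|A_{\rm out}|^2)=\Gamma>0$. The mirror statement, with $R\leftrightarrow L$, holds at $-\infty$. Both $r_T$ and $1+r_3$ decay exponentially at the two ends.*

*Proof.* If $e_a$ is bounded, so are $e_a''$ and therefore $e_a'$. Then $J_a$ is bounded and $\Gamma<\infty$.

Conversely, let $\Gamma<\infty$. By (8), $\ln(1+{\cal E})$ is bounded, so the fields are bounded. By (8) again, each ${\cal E}_a$ has limits at $\pm\infty$. Since $G$ is integrable by (7), at least one of these limits vanishes at each end.

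The same ${\cal E}_a$ cannot vanish at both ends, because $J_a$ drops by $\Gamma>0$. Thus one field, which we label $R$, vanishes at $+\infty$ only, and the other at $-\infty$ only. In particular $J_R>0$ and $J_L(+\infty)=-\Gamma$.

The hypotheses of (9) now hold, so $e_R$ decays exponentially. Then $V_L-k^2=O(R)$ is exponentially small, and variation of constants gives the form of $e_L$. The value of $J_L(+\infty)$ gives the relation between its amplitudes. The other end is treated in the same way, and (3) gives the localization. ∎

Periodic chains are thus impossible, and so are emitter solitons. It remains to show that the single absorbing kink occurs.

**Finite size target and existence**

**Result 3.** *Fix any amplitude ${\cal E}_0>0$ and any exterior wave number $k_0>0$. For every $\ell\ge1$, eq.(4) has a solution on $[-\ell,\ell]$ with*

$$
e_L(\xi)=e_R(-\xi),\qquad {\cal E}_R(0)={\cal E}_0,\qquad e_R'(\ell)=ik_0e_R(\ell).
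$$

*It obeys ${\cal E}\le C_0$, and ${\cal E}_R(\xi)\le C_0e^{-\epsilon\xi}$ for $\xi\ge0$, with $C_0,\epsilon>0$ independent of $\ell$. In particular the transmitted flux $J_R(\ell)$ is $O(e^{-\epsilon\ell})$. On the whole line there is a soliton as in Result 2 with ${\cal E}_R(0)={\cal E}_L(0)={\cal E}_0$.*

*Proof.* Given a continuous function $u$ on $[-\ell,\ell]$, evaluate $V_R$ with $R=|u(\xi)|^2$ and $L=|u(-\xi)|^2$. Solve the linear problem

$$
v''+V_Rv=0,\qquad v(\ell)=1,\qquad v'(\ell)=ik_0 .
$$

Multiply $v$ by the positive constant that makes $|v'(0)|^2+k^2|v(0)|^2={\cal E}_0$.

The map $u\mapsto v$ is continuous in the maximum norm. Since $|V_R|\le K$, its whole range is bounded in $C^1$, and hence is relatively compact. Schauder's theorem gives a fixed point. Then $e_R(\xi)=u(\xi)$, $e_L(\xi)=u(-\xi)$ solves (4).

We have $J_R(\ell)=k_0R(\ell)>0$, so $J_R>0$ throughout. By symmetry,

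$$
\Gamma([-\ell,\ell])\le2J_R(0)\le{\cal E}_0/k .
$$

Equation (8) now bounds ${\cal E}$ independently of $\ell$. For $\xi\ge0$, monotonicity of $J_L$ and (7) give

$$
{\cal E}_L(\xi)\ge2k|J_L(\xi)|\ge2kJ_R(0)\ge\frac{2kc\,{\cal E}_0^2}{(1+2{\cal E}_0)^2}.
$$

So (9) holds uniformly in $\ell$, which proves the decay.

Finally, the fields and their first two derivatives are uniformly bounded. A subsequence therefore converges locally in $C^1$ as $\ell\to\infty$. The limit is a bounded solution with ${\cal E}_R(0)={\cal E}_L(0)={\cal E}_0$. ∎

The exponential bound concerns transmission. We do not claim that the reflected amplitude $A_{\rm out}$ is small.

## IV Stability of the soliton in a finite size target

The time dependent second order equation of [4] is unsuitable for a stability analysis. About the unexcited medium it reduces to $(\partial_\tau^2-\partial_\xi^2)e_a=k^2e_a$, whose long waves grow exponentially. The cause is the omission of terms linear in envelope derivatives. We therefore use the standard master equation of [2, 5], which is (1) together with

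$$
(\partial_\tau+\partial_\xi)e_R=i{\cal P}_R,\qquad
(\partial_\tau-\partial_\xi)e_L=i{\cal P}_L .\tag{10}
$$

The unit of time and length is now $t_*=t_0/\sqrt{\alpha_{ge}n}$, where $n$ is the target density. Fields are scaled so that (1) keeps its form, and $\gamma_\pm$ are arbitrary real numbers. With $Z=e_Re_Lr_T$, eq.(10) implies

$$
(\partial_\tau+\partial_\xi)R=(\partial_\tau-\partial_\xi)L=\Im Z .\tag{11}
$$

**Necessity of incident light**

Allowing time dependence does not restore self-bound condensates. Suppose that no light enters, and let $O=R(\ell)+L(-\ell)$ be the output. The stored energy $W=\int[S+(1+r_3)/2]\,d\xi$ and the moment $M=\int\xi(R-L)\,d\xi$ obey, by (1) and (11),

$$
\frac{dW}{d\tau}\le-O,\qquad \frac{dM}{d\tau}=\int S\,d\xi-\ell\,O,\qquad |M|\le\ell W .
$$

Integration in time gives $\int_0^\infty\!d\tau\int S\,d\xi\le2\ell W(0)$. Since $|r_T|\le1$, the same bound holds for the time integral of the RENP activity factor $\eta=\int|r_T|^2S\,d\xi$. This is true even without relaxation.

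**The soliton and the stability statement**

Fix $S_0>0$, and let both incident beams oscillate as $e^{i\gamma_-S_0\tau}$. This tunes them to the Stark shifted resonance. In the co-rotating frame, $S$ is replaced by $S-S_0$ in (1), and $\gamma_+$ is shifted by a constant. Write $w=-r_3$ and

$$
R=\tfrac12S_0(1-m),\qquad L=\tfrac12S_0(1+m),\qquad
\kappa=2\tau_2S_0,\qquad \sigma=\kappa^2\frac{\tau_1}{\tau_2}.
$$

The parameter $\kappa$ is the peak two-photon Rabi frequency times $T_2$. The static Bloch equation gives

$$
w=\frac1{1+s},\qquad s=\sigma(1-m^2),\qquad Z=-if,\qquad f=4\tau_2wRL .
$$

Equation (11) reads $R'=-L'=-f$, which integrates to

$$
m'=\kappa w(1-m^2),\qquad \kappa\xi={\rm artanh}\,m+\sigma m .\tag{12}
$$

The field phases follow from (10) by quadrature. This profile is the absorber soliton of [2], taken at resonance. Its transmitted fraction is

$$
\frac{R(\ell)}{R(-\ell)}=e^{-2\,{\rm artanh}\,m(\ell)}\le e^{-2(\kappa\ell-\sigma)} .\tag{13}
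$$

**Result 4.** *Assume*

$$
\kappa\le1,\qquad\kappa\tau_2\le1,\qquad 2\kappa(2\tau_1+\tau_2)\,s(\ell)\le1 .\tag{14}
$$

*Then there are $C,\epsilon,\delta_0>0$ with the following property. Let a solution of (1), (10) on $[-\ell,\ell]$ have the same incident beams as the soliton (12). Let its initial fields and Bloch vector differ from those of the soliton by $\delta\le\delta_0$ in the maximum norm. Then it exists for all $\tau\ge0$, and differs from the soliton by at most $C\delta e^{-\epsilon\tau}$.*

Since $s(\ell)\le4\sigma e^{-2(\kappa\ell-\sigma)}$, the last condition in (14) holds for every sufficiently long target. There is no upper limit on $\tau_1$, and hence none on the saturation $\sigma$.

We first exclude modes $\propto e^{\lambda\tau}$ with $\Re\lambda\ge0$. Write

$$
\delta e_j=e_j(a_j+i\alpha_j)\quad(j=R,L),\qquad \delta r_T=r_T(p+iq).
$$

The linearized equations are separated into real and imaginary parts and then complexified. The $R$ perturbations vanish at $-\ell$ and the $L$ perturbations at $\ell$. With $b_1=1+\lambda\tau_1$ and $b_2=1+\lambda\tau_2$, eq.(1) gives

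$$
\begin{aligned}
b_2p&=a_R+a_L+\delta w/w,\\
b_1\,\delta w/w&=-s\,(a_R+a_L+p),\\
b_2q&=-(\alpha_R+\alpha_L)-2\gamma_-\tau_2\,\delta S .
\end{aligned}\tag{15}
$$

Also $\delta\Im Z=-f(a_R+a_L+p)$ and $\delta\Re Z=f(\alpha_R+\alpha_L+q)$. The phases therefore do not enter the equations for the intensities.

**Intensity perturbations**

Define

$$
\chi=\frac{b_1(1+b_2)}{2(b_1b_2+s)},\qquad d=\frac{b_1b_2}{b_1b_2+s}.
$$

The denominator is a quadratic in $\lambda$ with positive coefficients, so both functions are analytic and bounded for $\Re\lambda\ge0$. Eliminating $p$ and $\delta w$ from (11) and (15) gives

$$
(\lambda+\partial_\xi)\delta R=(\lambda-\partial_\xi)\delta L
=-f\chi\left(\frac{\delta R}{R}+\frac{\delta L}{L}\right).\tag{16}
$$

At $\lambda=0$ we have $\chi=w$, and $\delta S$ is constant. Then

$$
\delta R'=-fw\left(\frac1R-\frac1L\right)\delta R-\frac{fw}{L}\,\delta S .
$$

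With $\delta R(-\ell)=0$, this makes $\delta R(\ell)$ a negative multiple of $\delta S$. The other boundary condition requires $\delta R(\ell)=\delta S$. Hence $\delta R=\delta L=0$.

For $\lambda\ne0$ set $\phi=\delta S/2\lambda$. The first equality in (16) gives $\delta R=\lambda\phi-\phi'$ and $\delta L=\lambda\phi+\phi'$. With $g=\kappa w\chi$, the problem becomes

$$
\phi''+2gm\,\phi'-\lambda(\lambda+2g)\phi=0,\qquad
\phi'(\pm\ell)=\mp\lambda\phi(\pm\ell).\tag{17}
$$

Since $g$ is even and $m$ is odd, it suffices to consider the two solutions with $(\phi,\phi')=(1,0)$ or $(0,1)$ at $\xi=0$. We show that neither satisfies the boundary condition at $\ell$.

Put $\psi=\phi\exp\int_0^\xi gm$. Then $\psi''=Q\psi$, with $Q=\lambda^2+2\lambda g+(gm)'+g^2m^2$. Equation (12) gives

$$
w'/w=2\kappa wm(1-w),\qquad \chi'/\chi=2\kappa wm(1-d).
$$

Therefore

$$
Q=\lambda^2+2\lambda\kappa w\chi+\kappa^2w^2\left[(1-m^2)\chi+m^2T\right],\qquad
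T=\chi\,(4-2w-2d+\chi).\tag{18}
$$

We prove in Appendix that, under (14) and for imaginary $\lambda\ne0$,

$$
\Re\frac Q\lambda>0\ \ \text{for all }\xi,\qquad
\Re\frac{gm}{\lambda}\le1\ \ \text{at }\xi=\ell .\tag{19}
$$

The first inequality extends to $\Re\lambda>0$. Indeed, at $\lambda=0$ we have $T=w(4-3w)$, so $Q_0\equiv Q|_{\lambda=0}>0$. The function $Q/\lambda-\lambda-Q_0/\lambda$ is bounded and analytic in the right half plane. Its real part is non-negative on the imaginary axis, and hence inside. The two subtracted terms have positive real parts there.

Since $\psi(0)\psi'(0)=0$, integration by parts now gives

$$
\Re\frac{\psi^*(\ell)\psi'(\ell)}{\lambda}
=\int_0^\ell\left(|\psi'|^2\,\Re\frac1\lambda+|\psi|^2\,\Re\frac Q\lambda\right)d\xi>0\tag{20}
$$

for $\Re\lambda\ge0$, $\lambda\neq0$. In particular $\phi(\ell)\ne0$. An eigenvalue must therefore be a zero of the analytic function

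$$
F(\lambda)=1+\frac{\phi'(\ell)}{\lambda\phi(\ell)}
=\left[1-\frac{gm}{\lambda}+\frac{\psi'}{\lambda\psi}\right]_{\xi=\ell}.
$$

By (19) and (20), $\Re F>0$ on the imaginary axis away from the origin. Moreover $\Re F\ge1-O(1/|\lambda|)$ at infinity in the right half plane.

At $\lambda=0$ either $\phi=1$, or $\phi'=\exp(-2\int_0^\xi gm)>0$ with $\phi(0)=0$. So $F$ has at most a simple pole there, with residue $F_0\ge0$. The minimum principle applied to $\Re(F-F_0/\lambda)$ then gives $\Re F>0$ for $\Re\lambda>0$. Thus $F$ has no zero, and $\delta R=\delta L=0$ for every mode with $\Re\lambda\ge0$.

**Phase perturbations**

For such a mode, (15) gives $p=\delta w=0$ and

$$
\delta\Re Z=f\mu\,(\alpha_R+\alpha_L),\qquad \mu=\lambda\tau_2/b_2,\qquad |\mu|<1 .
$$

The phase part of (10), with $R'=-L'=-f$, becomes

$$
\begin{aligned}
(\lambda+\partial_\xi)(R\alpha_R)&=-f\alpha_R+\tfrac12f\mu(\alpha_R+\alpha_L),\\
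(\lambda-\partial_\xi)(L\alpha_L)&=-f\alpha_L+\tfrac12f\mu(\alpha_R+\alpha_L).
\end{aligned}
$$

Differentiating the moduli gives, almost everywhere,

$$
\left(R|\alpha_R|-L|\alpha_L|\right)'\le-(1-|\mu|)\,f\,(|\alpha_R|+|\alpha_L|).
$$

The integral of the left side over the target is non-negative by the boundary conditions. Hence $\alpha_R=\alpha_L=q=0$. There is thus no eigenvalue with $\Re\lambda\ge0$.

**From the spectrum to non-linear stability**

Let $U_j\in\mathbb R^2$ be $\delta e_j$ with the phase of the soliton factored out. Since $\Re Z=0$, this removes the diagonal term in (10). The linearized system takes the form

$$
\begin{aligned}
(\partial_\tau+\partial_\xi)U_R&=B_1U_L+B_2\,\delta\vec r,\\
(\partial_\tau-\partial_\xi)U_L&=B_3U_R+B_4\,\delta\vec r,\\
\partial_\tau\delta\vec r&=B_5\,\delta\vec r+B_6U .
\end{aligned}\tag{21}
$$

The $B_i(\xi)$ are smooth matrices. The matrix $B_5$ is an antisymmetric matrix minus ${\rm diag}(\tau_2^{-1},\tau_2^{-1},\tau_1^{-1})$.

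Being a bounded perturbation of free transport, (21) generates a strongly continuous semigroup on $L^2$. The Gearhart-Prüss theorem [9] states that such a semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded for $\Re\lambda>0$.

To check this condition, eliminate $\delta\vec r$ using $(\lambda-B_5)^{-1}$, which is bounded and $O(1/|\lambda|)$ for $\Re\lambda\ge0$. Then invert $\lambda\pm\partial_\xi$, whose inverses are compact with norm at most $2\ell$. The resolvent equation becomes $(1-{\cal K}(\lambda))U=$ source, with ${\cal K}$ compact, uniformly bounded and continuous in $\lambda$. Since there is no eigenvalue, $1-{\cal K}$ is invertible throughout the closed right half plane.

For large $|\lambda|$, only the $B_1,B_3$ terms contribute to ${\cal K}$, up to $O(1/|\lambda|)$. The $RR$ block of their square has the kernel

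$$
\int_{-\ell}^{\min(\xi,\xi_2)}e^{-\lambda(\xi+\xi_2-2\xi_1)}B_1(\xi_1)\,d\xi_1\;B_3(\xi_2),
$$

which is $O(1/|\lambda|)$ by integration by parts. The $LL$ block is similar. Thus $\|{\cal K}^2\|\to0$, and $(1-{\cal K})^{-1}=(1+{\cal K})(1-{\cal K}^2)^{-1}$ stays bounded. Solutions of (21) therefore decay exponentially in $L^2$.

They also decay in the maximum norm. For $\tau\le4\ell$ that norm is controlled by Gronwall's inequality. For $\tau\ge4\ell$, write $U_R$ as the integral of its source along the incoming light ray. In this source, replace $U_L$ by its own ray integral, and $\delta\vec r$ by its integral formula starting at time $\tau-4\ell$.

What results is a space integral of $\delta\vec r$ at time $\tau-4\ell$, plus area integrals of $U$ and $\delta\vec r$ within $[-\ell,\ell]\times[\tau-4\ell,\tau]$. All coefficients are bounded, so each term is controlled by the decaying $L^2$ norm. The same holds for $U_L$. The last line of (21) then gives pointwise decay of $\delta\vec r$.

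The non-linear remainder in (1), (10) is a polynomial in the perturbation, without derivatives and of at least second order. As long as the maximum norm $\Delta(\tau)$ of the perturbation is at most one, Duhamel's formula gives

$$
\Delta(\tau)\le Ce^{-\epsilon\tau}\Delta(0)+C\int_0^\tau e^{-\epsilon(\tau-\tau')}\Delta(\tau')^2\,d\tau' .
$$

While also $C\Delta\le\epsilon/2$, Gronwall's inequality yields $\Delta(\tau)\le C\Delta(0)e^{-\epsilon\tau/2}$. For small $\Delta(0)$ both conditions therefore persist for all time. This proves Result 4. ∎

**Example of para-H$_2$**

The main numerical example of [4] has $n=10^{21}{\rm cm}^{-3}$, $T_1=10^3t_0$ and $T_2=10t_0$. With $\alpha_{ge}n=6.9\times10^{-4}$, our units give $\tau_1\simeq26$, $\tau_2\simeq0.26$ and $ct_*\simeq1.1$ mm. Result 4 then covers every saturation $\sigma\le100$.

At $\sigma=100$ the center has $r_3\simeq-0.01$, nearly the one-to-one mixture. Condition (14) holds for $\ell\ge106$, a total length of about 24 cm. The transmitted fraction (13) is then below $10^{-5}$.

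Two further exact formulas follow from $|r_T|=m'/\sqrt{1-m^2}$:

$$
\frac12\int_{-\ell}^{\ell}|r_T|\,d\xi=\arcsin m(\ell)<\frac\pi2,\qquad
\lim_{\ell\to\infty}\eta=\frac1{\tau_1}\sqrt{\frac{\sigma}{1+\sigma}}\;{\rm arsinh}\sqrt\sigma .
$$

The first shows that the gain-length product approaches from below the threshold found in [5] for a frozen medium. The second shows that the activity factor grows only logarithmically with the incident power once $\sigma\gg1$.

In summary, a relaxing two-photon medium supports neither self-bound static condensates nor soliton chains. Its only bounded polarized profiles are single kinks fed from both sides, and these exist for every amplitude. In the first order dynamics the resonant kink is non-linearly stable under (14). That condition is sufficient, and we do not claim it is necessary. For $T_2\gg t_*$ it limits the saturation to $\sigma\le\tau_1/\tau_2^3$. Stability beyond this range or off resonance, and uniqueness of the second order profile at a given amplitude, remain open.

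## V Appendix: Proof of the inequalities (19)

By complex conjugation we may take $\lambda=i\nu$ with $\nu>0$. Put $x=\nu\tau_2$, $y=\nu\tau_1$ and $z=s/(1+y^2)$. From $1/\chi=2(b_2+s/b_1)/(1+b_2)$ we find

$$
\chi=\rho\,(A+iB),\qquad \rho=\frac{4+x^2}{2N},\qquad N=A^2+B^2,
$$

$$
A=2+x^2+2z-zxy,\qquad B=z(x+2y)-x .
$$

Since $zxy<\sigma x/y=\kappa^2\le1$, and directly from the definition of $B$,

$$
A>1+x^2,\qquad B\ge-x,\qquad 2zxy\le x(B+x).\tag{22}
$$

Using $2d-\chi=\chi\,(4+3x^2+4ix)/(4+x^2)$ in (18), we get $\Im T=\rho\,\Theta$, where

$$
\Theta=(4-2w)B-\frac{(4+3x^2)AB+2x(A^2-B^2)}{N}.
$$

Consequently

$$
\Re\frac Q\lambda=\kappa w\rho\left\{2A+\frac{\kappa\tau_2}{x}\left[(1-m^2)\,wB+m^2\,w\Theta\right]\right\}.
$$

As $\kappa\tau_2\le1$, it suffices to show that $wB$ and $w\Theta$ both exceed $-2xA$. For $wB$ this follows from (22) and $0<w\le1$. For $w\Theta$ there are two cases.

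*Case $B\le0$.* Here (22) gives $zxy\le x^2/2$, so $A>2$. The term containing $AB$ contributes non-negatively to $\Theta$. Hence

$$
w\Theta\ge-w(6-2w)\,x\ge-4x>-2xA .
$$

*Case $B>0$.* We have $(4-2w)B\ge2A^2B/N$. By (22),

$$
4+3x^2-2A=x^2-4z+2zxy\le2x^2+xB .
$$

Therefore $\Theta\ge-(x/N)(2xAB+AB^2+2A^2-2B^2)$, and

$$
\frac Nx(\Theta+2xA)\ \ge\ 2(A-1)A^2-2xAB+(A+2)B^2\ >\ x^2A^2+(xA-B)^2>0 .
$$

Thus $\Theta>-2xA$, and so $w\Theta>-2xA$. This proves the first inequality of (19).

For the second, (22) gives $\rho\le2$. Also $B\le s\,\nu\,(2\tau_1+\tau_2)$. At $\xi=\ell$, where $0<m<1$,

$$
\Re\frac{gm}{\lambda}=\frac{\kappa wm\rho B}{\nu}\le2\kappa(2\tau_1+\tau_2)\,s(\ell)\le1 .\qquad∎
$$
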